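\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{On Pick functions of arbitrary order\\ and Hausdorff moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Pego characterized completely monotone sequences by the Pick property of their
generating functions. We extend their theorem to the generating functions
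$\int_0^1(1-tz)^{-\lambda}\,d\mu(t)$ of every order $\lambda>0$. This gives a complex-analytic
characterization of generalized Stieltjes functions, answering a question of Sokal.
Our condition involves a path integral, and we prove that for $\lambda\ne1$ no pointwise
condition on finitely many derivatives can replace it. As the main application, we show that
the $s$-th power of every generalized Stieltjes function of order $\alpha$ has order $\alpha s$
if and only if $s$ is an integer or $\alpha\le1\le s$. We also find the exact order of the
generating functions of the Fuss-Catalan numbers.
\end{abstract}

\section{Introduction}

A real sequence $c=(c_n)_{n\ge0}$ is \emph{completely monotone} if
$\sum_{j=0}^k(-1)^j\binom kj c_{n+j}\ge0$ for all $n,k\ge0$. By Hausdorff's theorem
\cite{Widder}, this happens exactly when
\[
c_n=\int_0^1t^n\,d\mu(t),\qquad n=0,1,\ldots,
\]
for a finite positive measure $\mu$ on $[0,1]$. Let $\lambda>0$ and write
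$(\lambda)_n=\Gamma(\lambda+n)/\Gamma(\lambda)$. The \emph{generating functions of order $\lambda$}
of $c$ and of the upshifted sequence $(0,c_0,c_1,\ldots)$ are
\begin{equation}\label{e:gen}
F(z)=\sum_{n=0}^\infty\frac{(\lambda)_n}{n!}\,c_nz^n,\qquad
F_1(z)=\sum_{n=0}^\infty\frac{(\lambda)_{n+1}}{(n+1)!}\,c_nz^{n+1}.
\end{equation}
Thus $c$ is completely monotone if and only if $F$ lies in the class $\cH_\lambda$ of functions
\begin{equation}\label{e:H}
F(z)=\int_0^1\frac{d\mu(t)}{(1-tz)^\lambda},\qquad \mu\ \text{finite and positive}.
\end{equation}
The substitution $F(z)=f(1-z)$ identifies $\cH_\lambda$ with the class $\cS_\lambda$ of
\emph{generalized Stieltjes functions of order $\lambda$}. These are the finite functions of the form
\begin{equation}\label{e:S}
f(x)=C+\int_{[0,\infty)}\frac{d\rho(u)}{(x+u)^\lambda},\qquad x>0,
\end{equation}
with $C\ge0$ and $\rho$ a positive measure.

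For $\lambda=1$, membership in these classes can be decided by one inequality in the upper half plane
$\HH$. Liu and Pego \cite[Theorem~1]{LP} proved that $c$ is completely monotone if and only if $F$
continues analytically to $\C\setminus[1,\infty)$, is nonnegative on $(-\infty,1)$, and has the
Pick property $\im F\ge0$ in $\HH$. They also showed that nonnegativity can be dropped when $F$ is
replaced by $F_1$. Closely related results appear in \cite{BS,RSS}, and the version for $\cS_1$ goes back to Krein.

Sokal \cite{Sokal} characterized $\cS_\lambda$ by infinitely many differential inequalities on
$(0,\infty)$ (see also \cite{KouP}), and asked whether there is an analog of the complex-analytic criterion for
some or all $\lambda\ne1$. Karp and Prilepkina \cite{KP} found necessary conditions of Pick type, and
recorded an example of Gomilko showing that the natural sector condition is not sufficient.
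Gomilko and Tomilov \cite{GT} gave a partial answer in the form of sufficient conditions.
We give a necessary and sufficient condition for every $\lambda>0$.

For an open interval $I\subset\R$, let $A(I)$ be the space of functions analytic on
$(\C\setminus\R)\cup I$ and real on $I$. For $F\in A(I)$ and $\xi\in I$, put
\begin{equation}\label{e:I}
\cI_\lambda F(z)=\im\int_\xi^zF'(\zeta)\,\bigl[(\zeta-z)(\zeta-\bar z)\bigr]^{(\lambda-1)/2}\,d\zeta,
\qquad z\in\HH.
\end{equation}
The path is a straight segment and the power is the principal one. The bracket lies in
$(-\infty,0]$ only on the vertical rays going up from $z$ and down from $\bar z$. The integral converges
at $z$, and the integrand is real on $I$, so by Cauchy's theorem $\cI_\lambda F$ does not depend on $\xi$.

\begin{definition}
A function $F\in A(I)$ is a \emph{Pick function of order $\lambda$} if $\cI_\lambda F\ge0$ in $\HH$.
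The set of such functions is denoted $P_\lambda(I)$.
\end{definition}

A power series is said to belong to $P_\lambda(I)$ if it converges near $0$ and its sum extends to a member of
$P_\lambda(I)$.

\begin{thm}\label{t:main}
Let $\lambda>0$, let $c$ be a real sequence, and define $F$ and $F_1$ by \eqref{e:gen}.
The three conditions below are equivalent.
\begin{itemize}
\item[(i)] The sequence $c$ is completely monotone.
\item[(ii)] $F\in P_\lambda(-\infty,1)$, and $F\ge0$ on $(-\infty,1)$.
\item[(iii)] $F_1\in P_\lambda(-\infty,1)$.
\end{itemize}
\end{thm}

Since $\cI_1F=\im F$, the case $\lambda=1$ is precisely the theorem of Liu and Pego.
In Sokal's setting the result reads as follows.

\begin{cor}\label{c:S}
Let $\lambda>0$. A function $f\colon(0,\infty)\to[0,\infty)$ belongs to $\cS_\lambda$ if and only if it
extends analytically to $\C\setminus(-\infty,0]$ and satisfies $\cI_\lambda f\le0$ in $\HH$.
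\end{cor}

Section~\ref{s:char} contains the proof of Theorem~\ref{t:main}. In section~\ref{s:cons} we deduce
Corollary~\ref{c:S} and then apply the criterion to real powers. We prove that $f\mapsto f^s$ maps
$\cS_\alpha$ into $\cS_{\alpha s}$ exactly when $s$ is an integer or $\alpha\le1\le s$.
The integer case is due to Hirschman and Widder \cite{HW}, and the case $s=1/\alpha\ge1$ to Karp and
Prilepkina \cite{KP}.

One might hope for a criterion that involves only the value of $f$, or of a few derivatives,
at each point of the cut plane. Section~\ref{s:local} shows that there is none unless $\lambda=1$.
Section~\ref{s:FC} treats an example: for $p>0$ and $r\ne0$, the numbers
\[
\frac{n!}{(\lambda)_n}\cdot\frac r{pn+r}\binom{pn+r}n,\qquad n=0,1,\ldots,
\]
are the moments of a probability measure on a compact subinterval of $[0,\infty)$ exactly when
$p\ge1$ and $0<r\le\lambda p$.

\section{Characterization}\label{s:char}

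Throughout this section $I$ is an open interval containing $0$, and $K$ is the compact interval
$\{t\in\R: t\xi<1\text{ for all }\xi\in I\}$. For $I=(-\infty,1)$ we have $K=[0,1]$.
We write $z=x+iy\in\HH$ and set
\[
a=\frac{\lambda+1}2,\qquad
\kappa_\lambda=\int_0^\infty\frac{dv}{\cosh^{\lambda+1}v}=\int_0^1(1-v^2)^{a-1}\,dv .
\]
Theorem~\ref{t:main} will follow from a Nevanlinna representation of order $\lambda$.

\begin{prop}\label{p:rep}
A function $G\in A(I)$ belongs to $P_\lambda(I)$ if and only if
\begin{equation}\label{e:rep}
G'(\zeta)=\int_K\frac{d\nu(t)}{(1-t\zeta)^{\lambda+1}}
\end{equation}
for a finite positive measure $\nu$ on $K$.
\end{prop}

We begin with a change of variables. For $\beta>0$ define
\begin{equation}\label{e:sec}
\sec^\beta\phi=2^\beta e^{i\beta\phi}(1+e^{2i\phi})^{-\beta},\qquad \im\phi\ge0,
\end{equation}
with the principal power on the right. This function is analytic except at odd multiples of $\pi/2$.
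It is positive on $(-\pi/2,\pi/2)$ and on the positive imaginary axis, and it is
$O(e^{-\beta\im\phi})$ as $\im\phi\to\infty$. With $z$ fixed, put
\[
\zeta(\phi)=x+y\tan\phi,\qquad J=\{\phi\in(-\pi/2,\pi/2):\zeta(\phi)\in I\}.
\]
Then $\zeta$ maps $\HH$ into $\HH$, and $\zeta(\phi)\to z$ as $\im\phi\to\infty$. The half strip
$|\re\phi|<\pi/2$, $\im\phi>0$ is mapped conformally onto $\HH$ minus the vertical ray going up from $z$.
Since $(\zeta-z)(\zeta-\bar z)=y^2\sec^2\phi$, formula \eqref{e:I} becomes
\begin{equation}\label{e:Iphi}
\cI_\lambda G(z)=y^\lambda\im\int_{\phi_0}^{i\infty}G'(\zeta(\phi))\sec^{\lambda+1}\phi\,d\phi,
\qquad\phi_0\in J.
\end{equation}
By Cauchy's theorem and the exponential decay, we may integrate along any locally rectifiable path
from $\phi_0$ in $\HH$ on which $\re\phi$ is bounded and $\im\phi\to\infty$.

For $t\in K$, write $1-tz=|1-tz|e^{-i\theta(t)}$ with $|\theta(t)|<\pi$. The addition formula gives
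\[
(1-t\zeta(\phi))\cos\phi=|1-tz|\cos(\phi+\theta(t)).
\]
On $J$ the left side is positive, so $|\phi+\theta(t)|<\pi/2$ there. Hence
\begin{equation}\label{e:shift}
(1-t\zeta(\phi))^{-\beta}\sec^\beta\phi=|1-tz|^{-\beta}\sec^\beta(\phi+\theta(t))
\end{equation}
on $J$, and by analytic continuation in all of $\HH$.

\begin{lem}\label{l:kernel}
If \eqref{e:rep} holds with a finite signed measure $\nu$, then
\begin{equation}\label{e:kernel}
\cI_\lambda G(z)=\kappa_\lambda\int_K\frac{y^\lambda}{|1-tz|^{\lambda+1}}\,d\nu(t).
\end{equation}
\end{lem}

\begin{proof}
By Fubini's theorem we may take $\nu=\delta_t$. Insert \eqref{e:shift} with $\beta=\lambda+1$ into
\eqref{e:Iphi}. It remains to integrate $\sec^{\lambda+1}$ from the point
$\phi_0+\theta(t)\in(-\pi/2,\pi/2)$ to $i\infty$. Going along the real axis to $0$ contributes a real
number, and going up the imaginary axis contributes $i\kappa_\lambda$.
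\end{proof}

\begin{lem}\label{l:pde}
For every $G\in A(I)$, the function $V=y^{1-a}\,\cI_\lambda G$ is real analytic in $\HH$ and satisfies
\begin{equation}\label{e:pde}
y^2\Delta V=a(a-1)V.
\end{equation}
\end{lem}

\begin{proof}
Taking $\xi=0$ in \eqref{e:I} gives
\begin{equation}\label{e:radial}
\cI_\lambda G(z)=\im\int_0^1zG'(vz)\,(|z|^2-vz^2)^{a-1}(1-v)^{a-1}\,dv .
\end{equation}
We have $\re(|z|^2-vz^2)>0$ for $(v,z)\in[0,1]\times\HH$. Apart from the integrable weight $(1-v)^{a-1}$,
the integrand is therefore real analytic near $[0,1]\times\HH$. So $V$ is real analytic, and it suffices
to prove \eqref{e:pde} for small $|z|$.

The function $y^a$ solves \eqref{e:pde}, and $y^2\Delta$ commutes with the automorphisms
$z\mapsto z/(1-tz)$ of $\HH$. Thus $y^a|1-tz|^{-2a}$ is a solution. By Lemma~\ref{l:kernel}, applied on
$(-\infty,1)$, equation \eqref{e:pde} holds whenever $G'$ is a real linear combination of the functions
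$(1-t\zeta)^{-\lambda-1}$, $0\le t\le1$. Differentiation in $t$ at $t=0$ shows that each monomial $\zeta^n$
is a uniform limit of such combinations on $|\zeta|\le1/2$. For general $G$, the same is then true of $G'$ on a
small disc about $0$. By \eqref{e:radial}, $V$ is a locally uniform limit of solutions in the upper half
of that disc. It solves \eqref{e:pde} there in the sense of distributions, and hence classically.
\end{proof}

The next lemma is a special case of the representation theorems of Furstenberg \cite{Fu} and
Karpelevich \cite{Ka}. We include the short proof in the style of Herglotz.

\begin{lem}\label{l:pos}
Every smooth nonnegative solution of \eqref{e:pde} in $\HH$ has the form
\[
V(z)=\int_{\R\cup\{\infty\}}\left(\frac{y(1+T^2)}{|T-z|^2}\right)^ad\sigma(T)
\]
with a finite positive measure $\sigma$. At $T=\infty$ the integrand is $y^a$.
\end{lem}

\begin{proof}
In the variable $re^{i\omega}=(z-i)/(z+i)$, the operator $y^2\Delta$ becomes $\frac14(1-r^2)^2\Delta$, and the
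expression in parentheses becomes a rotation of the Poisson kernel
$\Pi_r(\omega)=(1-r^2)/|1-re^{i\omega}|^2$. Let $V_n(r)$ and $k_n(r)$ be the Fourier coefficients of $V$ and
$\Pi_r^a$ with respect to $\omega$. Both are bounded near $r=0$ and solve
\[
k''+\frac{k'}r-\frac{n^2}{r^2}\,k=\frac{4a(a-1)}{(1-r^2)^2}\,k .
\]
The exponents at the regular singular point $r=0$ are $\pm n$, so such solutions form a space of dimension one.

Since $2a>1$, the integral of $|1-re^{i\omega}|^{-2a}$ tends to infinity as $r\to1$, while the integrand
stays bounded away from the point $\omega=0$. So $\Pi_r^a/k_0(r)$ is an approximate identity, and
$k_n(r)/k_0(r)\to1$. In particular $k_n\not\equiv0$, and $V_n=b_nk_n$ for constants $b_n$.
The positive measures $V\,d\omega/(2\pi k_0(r))$ have mass $b_0$, and their Fourier coefficients tend to $b_n$.
They converge weakly to a positive measure $\sigma$, and $\Pi_r^a*\sigma$ has the same Fourier coefficients as $V$.
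\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rep}]
Sufficiency of \eqref{e:rep} is clear from Lemma~\ref{l:kernel}. Suppose $G\in P_\lambda(I)$.
For $x\in I$, take $\xi=x$ in \eqref{e:I} and apply Lemmas~\ref{l:pde} and~\ref{l:pos} to obtain
\[
\int_0^1\re G'(x+ivy)\,(1-v^2)^{a-1}\,dv=\frac{\cI_\lambda G(z)}{y^\lambda}
=\int\frac{(1+T^2)^a}{|T-z|^{2a}}\,d\sigma(T).
\]
Let $y\downarrow0$. By monotone convergence,
\begin{equation}\label{e:bdry}
\kappa_\lambda G'(x)=\int\frac{(1+T^2)^a}{|T-x|^{\lambda+1}}\,d\sigma(T),\qquad x\in I.
\end{equation}
The left side has finite integral over each nondegenerate compact interval $I'\subset I$, whereas
$\int_{I'}|T-x|^{-\lambda-1}\,dx=\infty$ for $T\in I'$. Therefore $\sigma(I)=0$.
The map $t=1/T$ takes the complement of $I$ in $\R\cup\{\infty\}$ onto $K$, and it turns the integrand
in \eqref{e:bdry} into $(1+t^2)^a(1-tx)^{-\lambda-1}$. This proves \eqref{e:rep} on $I$, and analytic
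continuation does the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
From \eqref{e:gen},
\[
F_1'(z)=\lambda\sum_{n=0}^\infty\frac{(\lambda+1)_n}{n!}\,c_nz^n,\qquad
F'(z)=\lambda\sum_{n=0}^\infty\frac{(\lambda+1)_n}{n!}\,c_{n+1}z^n .
\]
Compare these with the Taylor series of \eqref{e:rep} for $K=[0,1]$. The first formula shows that
(i) and (iii) are equivalent. The second shows that $F\in P_\lambda(-\infty,1)$ if and only if
$c_{n+1}=\int_0^1t^n\,d\nu(t)$ for all $n\ge0$, with $\nu$ finite and positive. In view of \eqref{e:H},
it follows that (i) implies (ii).

Now assume (ii). With $\nu$ as above, for $x<0$ we have
\[
0\le F(x)=c_0-\int_0^1\frac{1-(1-tx)^{-\lambda}}t\,d\nu(t),
\]
where the integrand is $-\lambda x$ at $t=0$. As $x\to-\infty$ the integrand increases to
$1/t\in[1,\infty]$. Hence $\nu\{0\}=0$ and $M=\int t^{-1}\,d\nu\le c_0$. The positive measure
$(c_0-M)\delta_0+t^{-1}\nu$ has moments $c_n$, which gives (i).
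\end{proof}

\begin{remark}
Integrals like \eqref{e:I} are classical in the theory of generalized axially symmetric potentials
\cite{We}. If $z$ is formally placed on the cut, \eqref{e:I} becomes a contour integral of the type found in
the inversion formulas of Sumner \cite{Su} and of Byrne and Love \cite{BL}. Those formulas recover
the measure from a function already known to be a transform. In Theorem~\ref{t:main} no
representation, growth bound, or boundary regularity is assumed.

Another approach to $\cS_\lambda$ is to convert $f$ into a function of order one by fractional
differentiation or integration, and to test that function; see \cite{KP}. The practical advantage of
\eqref{e:I} is that its integrand factors when $F$ is raised to a power and $\lambda$ is scaled
accordingly. This is used in \eqref{e:factor} below.
\end{remark}

\section{Consequences}\label{s:cons}

\subsection{Generalized Stieltjes functions}

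With $t=1/(1+u)$ we have $(1-z+u)^{-\lambda}=t^\lambda(1-tz)^{-\lambda}$. Hence $f$ has the form
\eqref{e:S} if and only if $F(z)=f(1-z)$ has the form \eqref{e:H}. Here $\mu\{0\}=C$, and on $(0,1]$ the
measure $\mu$ is the image of $(1+u)^{-\lambda}d\rho(u)$. Substituting $1-\zeta$ for $\zeta$ in \eqref{e:I}
and conjugating, we find
\[
\cI_\lambda F(z)=-\cI_\lambda f(1-\bar z).
\]
Corollary~\ref{c:S} now follows from the equivalence of (i) and (ii) in Theorem~\ref{t:main}.

For instance, Gomilko's function $f(z)=(z+1)^{-2}-\frac12(z+2)^{-2}$ satisfies the sector condition
of \cite{KP} for $\lambda=2$. By Lemma~\ref{l:kernel},
$\cI_2f(z)=\kappa_2y^2(|z+2|^{-3}-2|z+1|^{-3})$. This is positive near $z=-2$, so
Corollary~\ref{c:S} detects that $f\notin\cS_2$.

\subsection{Powers}

Hirschman and Widder \cite[VII.7.4]{HW} proved that $\cS_\alpha\cS_\beta\subset\cS_{\alpha+\beta}$ for all
$\alpha,\beta>0$; see \cite{GT} for an explicit product formula. In particular $f^n\in\cS_{\alpha n}$ for
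$f\in\cS_\alpha$ and $n=1,2,\ldots$. We determine when this extends to real exponents.

\begin{thm}\label{t:power}
Let $\alpha,s>0$. Then $f^s\in\cS_{\alpha s}$ for every $f\in\cS_\alpha$ if and only if $s$ is an integer or
$\alpha\le1\le s$. The same holds with $\cH$ in place of $\cS$.
\end{thm}

The proof needs two sign properties of the functions \eqref{e:sec}. For $0<\alpha<1$, let $E$ be the primitive
of $\sec^{\alpha+1}$ on $\HH\cup(-\pi/2,\pi/2)$ with $E(0)=0$.

\begin{lem}\label{l:sign}
Let $0<\alpha<1$ and $\phi=u+iv$.
\begin{itemize}
\item[(a)] If $0<u<\pi$ and $v>0$, or if $\pi/2<u<\pi$ and $v=0$, then $\im\sec^\alpha\phi>0$ and
$\im\sec^\alpha(-\bar\phi)<0$.
\item[(b)] If $|u|\le\pi$ and $v>0$, then $\im E(\phi)>0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{e:sec}, $\sec^\beta\phi=|\sec\phi|^\beta e^{i\beta\psi}$ with
$\psi=u-\operatorname{Arg}(1+e^{2i\phi})$. For fixed $v>0$, the point
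$\cos\phi=\cos u\cosh v-i\sin u\sinh v$ moves clockwise on an ellipse centered at $0$. So $\psi$ increases strictly from $0$ to
$\pi$ as $u$ goes from $0$ to $\pi$. For $v=0$ and $\pi/2<u<\pi$ we have $\psi=\pi$.
Since $\sec^\beta(-\bar\phi)=\overline{\sec^\beta\phi}$, part (a) follows.

In (b) we may assume $u\ge0$, by symmetry. The derivative $\partial_u\im E$ has the sign of
$\sin((\alpha+1)\psi)$, which is first positive and then negative on $0<u<\pi$. It is therefore enough to treat
$u=0$ and $u=\pi$. On these two lines $|\sec\phi|=1/\cosh v$, and $E\to i\kappa_\alpha$ as $v\to\infty$. Thus
\[
\im E(\phi)\ge\kappa_\alpha-\int_v^\infty\frac{dw}{\cosh^{\alpha+1}w}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
We work with the classes $\cH$ and write $\lambda=\alpha s$. The integer case was recalled above.
Steps 1--4 treat $\alpha\le1<s$, and step 5 treats the remaining cases.

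1. \textit{Reduction.} Let $F\in\cH_\alpha$ be nonzero, with representing measure $\mu$. Each Taylor coefficient of $F^s$
depends continuously on $\alpha$ and on finitely many moments of $\mu$, and termwise limits preserve
complete monotonicity. We may therefore assume that $\alpha<1$ and
\[
F(\zeta)=\sum_{j=0}^Nm_j(1-t_j\zeta)^{-\alpha},\qquad m_j>0,\quad 0=t_0<\dots<t_N=1 .
\]
Then $\im F>0$ in $\HH$, so the principal power $F^s$ lies in $A(-\infty,1)$ and is positive on $(-\infty,1)$.
By Theorem~\ref{t:main}, it suffices to show $\cI_\lambda(F^s)(z)\ge0$ for each $z\in\HH$.

Fix $z$, and use the notation of section~\ref{s:char} with $I=(-\infty,1)$. The angles $\theta_j=\theta(t_j)$ satisfy
$0=\theta_0<\dots<\theta_N<\pi$, and $J=(-\pi/2,\pi/2-\theta_N)$. On $\HH\cup J$ define
\begin{align*}
h(\phi)&=\sum_{j=0}^N\frac{m_j}{|1-t_jz|^\alpha}\sec^\alpha(\phi+\theta_j),&
R(\phi)&=\sum_{j=0}^N\frac{\alpha t_jm_j}{|1-t_jz|^{\alpha+1}}\,E(\phi+\theta_j).
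\end{align*}
By \eqref{e:shift}, $h=F(\zeta(\phi))\sec^\alpha\phi$ and $R'=F'(\zeta(\phi))\sec^{\alpha+1}\phi$.
In particular $h$ has no zeros in $\HH$. Since $\lambda+1=\alpha(s-1)+\alpha+1$, formula \eqref{e:Iphi} gives
\begin{equation}\label{e:factor}
\cI_\lambda(F^s)(z)=s\,y^\lambda\im\int_{\phi_0}^{i\infty}h^{s-1}\,dR,\qquad\phi_0\in J,
\end{equation}
where $h^{s-1}$ is the branch that is positive on $J$. Consider the half strip
\[
\Sigma=\{\phi\in\HH:-\theta_N<\re\phi<0\}.
\]
By Lemma~\ref{l:sign}(b), $\im R\ge0$ in $\Sigma$. We shall find a path in $\Sigma$ along which $h$ is positive and
decreasing.

2. \textit{The values of $h$ on $\partial\Sigma$.} On $J$ we have $h>0$ and $h''>0$, and $h\to\infty$ at both
endpoints. Let $\phi_0$ be the point where $h$ attains its minimum $\eta_0$ on $J$. At any point of $J$
with $\phi\ge0$ we have $h'>0$, and at any point with $\phi\le-\theta_N$ we have $h'<0$.
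Hence $-\theta_N<\phi_0<0$.

No two terms of $h$ are singular at the same point, because $0<|\theta_j-\theta_k|<\pi$ for $j\ne k$.
So $h$ extends to a continuous map from the one-point compactification $\overline\Sigma\cup\{i\infty\}$ to the
Riemann sphere, with $h(i\infty)=0$. We claim that
\begin{equation}\label{e:omit}
h(\phi)\notin[0,\eta_0)\qquad\text{for all finite }\phi\in\partial\Sigma .
\end{equation}
By Lemma~\ref{l:sign}(a), $\im h>0$ on the open right side of $\Sigma$ and $\im h<0$ on the open left side.
Now let $\phi\in[-\theta_N,0]$. If $\phi\in J$, then $h(\phi)\ge\eta_0$. If $\phi\ge\pi/2-\theta_N$, then all
$\phi+\theta_j$ lie in $(-\pi/2,\pi)$ and $\phi+\theta_N\ge\pi/2$. In this case either $h(\phi)=\infty$ or
$\im h(\phi)>0$, again by Lemma~\ref{l:sign}(a). In the same way, if $\phi\le-\pi/2$, then either
$h(\phi)=\infty$ or $\im h(\phi)<0$. This proves \eqref{e:omit}.

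3. \textit{A path of steepest descent.} Since $h'(\phi_0)=0<h''(\phi_0)$, an arc on which $h$ is real and
decreasing leaves $\phi_0$ vertically and enters $\Sigma$. Parametrize it by the value of $h$, and extend it
to a maximal continuous map
\[
\gamma\colon(\eta_1,\eta_0)\to\Sigma,\qquad h(\gamma(\eta))=\eta,\qquad\eta_1\ge0 .
\]
The cluster set of $\gamma$ as $\eta\downarrow\eta_1$ is a nonempty connected subset of
$\overline\Sigma\cup\{i\infty\}$ on which $h=\eta_1$. Suppose $\eta_1>0$. By \eqref{e:omit}, the cluster set is
contained in the discrete set $\Sigma\cap h^{-1}(\eta_1)$, so it is a single point. Near that point
$h=\eta_1+w^k$ for a local coordinate $w$ and an integer $k\ge1$. Then $\gamma$ can be continued, contrary to
maximality. Hence $\eta_1=0$. As $h$ has no zeros in $\overline\Sigma$, we conclude that
$\gamma(\eta)\to i\infty$ as $\eta\downarrow0$. The local form of $h$ also shows that $\gamma$, with $\gamma(\eta_0)=\phi_0$, is absolutely
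continuous on each interval $[\epsilon,\eta_0]$ with $\epsilon>0$.

4. \textit{Integration by parts.} We evaluate \eqref{e:factor} along $\gamma$, where $h^{s-1}=\eta^{s-1}$ by continuity.
Since $R(\phi_0)$ is real,
\[
\im\int_{\phi_0}^{\gamma(\epsilon)}h^{s-1}\,dR
=\epsilon^{s-1}\im R(\gamma(\epsilon))+(s-1)\int_\epsilon^{\eta_0}\eta^{s-2}\im R(\gamma(\eta))\,d\eta\ \ge0 .
\]
Letting $\epsilon\downarrow0$ gives $\cI_\lambda(F^s)(z)\ge0$. Thus $F^s\in\cH_\lambda$.

5. \textit{The remaining cases.} Consider
\begin{equation}\label{e:two}
F(z)=\tfrac12\bigl(1+(1-z)^{-\alpha}\bigr)\in\cH_\alpha .
\end{equation}
The sequence whose generating function of order $\lambda$ is $F^s$ begins with
\[
1,\qquad\frac12,\qquad\frac{\alpha+\lambda+2}{4(\lambda+1)} .
\]
If $s<1$, the third term exceeds the second, so $F^s\notin\cH_\lambda$. If $\alpha>1$, then $F$ has a simple
zero at $1-e^{-i\pi/\alpha}\in\HH$. An analytic continuation $G$ of $F^s$ to $\C\setminus[1,\infty)$ satisfies
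$FG'=sF'G$, so $G'/G$ has residue $s$ at that point. This forces $s$ to be an integer.
\end{proof}

\begin{remark}
The case $\alpha=1$ of Theorem~\ref{t:power} is a half-line analog of a theorem of Brannan, Clunie and Kirwan
\cite{BCK} for the disc. Their extreme point argument can be adapted to that case, because $\cS_1$ is closed under
weighted geometric means. The main new content of the theorem is the range $\alpha<1$.
\end{remark}

\subsection{Convolution groups}

Let $c$ be completely monotone with $c_0=1$, and let $F\in\cH_1$ be its ordinary generating function.
Following \cite{LP}, write $F^r=\sum a_n^{(r)}z^n$, so that the sequences $a^{(r)}$ form a convolution group.
Liu and Pego determined when $F^r$ has order one. Demni \cite{De} raised the question of when the $r$-th power of a
Cauchy transform is a transform of order $r$, and a sufficient condition for this to hold for all $r$
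can be found in \cite{GT}. Theorem~\ref{t:power} describes all the sets of exponents that can occur.

\begin{cor}\label{c:group}
There is a number $r_*\in[0,1]$, depending on $c$, such that for $r>0$ the sequence
$\bigl(n!\,a_n^{(r)}/(r)_n\bigr)_{n\ge0}$ is completely monotone if and only if $r\ge r_*$.
Every value $r_*\in[0,1]$ occurs.
\end{cor}

\begin{proof}
The condition says that $F^r\in\cH_r$. The set of such $r$ is closed in $(0,\infty)$ and contains $1$.
By Theorem~\ref{t:power}, if it contains some $\alpha\le1$ then it contains $[\alpha,\infty)$.
For $F=1/(1-z)$ we get $r_*=0$. For $0<\alpha\le1$, the power $1/\alpha$ of the function \eqref{e:two} lies in
$\cH_1$, and step 5 above shows that it has $r_*=\alpha$.
\end{proof}

Theorem~\ref{t:power} also has a limiting case. For a probability measure $\nu$ on $[0,1]$ and $\alpha\le\min(1,\lambda)$, it gives
$\bigl(\int(1-tz)^{-\alpha}\,d\nu\bigr)^{\lambda/\alpha}\in\cH_\lambda$. Letting $\alpha\to0$, we obtain
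\begin{equation}\label{e:CR}
\exp\left(-\lambda\int_0^1\log(1-tz)\,d\nu(t)\right)\in\cH_\lambda,\qquad\lambda>0.
\end{equation}
This is well known from the work of Cifarelli and Regazzini \cite{CR} on means of Dirichlet processes.

\section{Pointwise conditions}\label{s:local}

Put $\Omega=\C\setminus(-\infty,0]$. A function $f\in A(0,\infty)$ belongs to $\cS_1$ if and only if each value
$f(z)$ lies in a prescribed set, which is a half plane or a half line. We show that nothing of this kind
is true for other orders, even if derivatives are allowed.

\begin{thm}\label{t:local}
Let $\lambda>0$, $\lambda\ne1$, and let $m\ge0$ be an integer. There is a function
$f\in A(0,\infty)\setminus\cS_\lambda$ such that for every $z\in\Omega$ some $g\in\cS_\lambda$ satisfies
\begin{equation}\label{e:jet}
g^{(k)}(z)=f^{(k)}(z),\qquad k=0,\ldots,m.
\end{equation}
Hence no sets $X_z\subset\C^{m+1}$ characterize $\cS_\lambda$ within $A(0,\infty)$ through the conditions
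$(f(z),\ldots,f^{(m)}(z))\in X_z$, $z\in\Omega$.
\end{thm}

We use two standard facts about convex cones. Let $v$ be a continuous map from an open interval into $\R^d$ whose
values span $\R^d$, and let $\mathcal C$ be the convex cone these values generate.
\begin{itemize}
\item[(C1)] A point $b$ is interior to $\mathcal C$ if $\ell(b)>0$ for every nonzero linear functional $\ell$ with
$\ell\circ v\ge0$. In particular, an absolutely convergent integral of $v$ against a strictly positive weight is an interior point.
\item[(C2)] If $b$ is interior to $\mathcal C$, it is interior to the cone generated by finitely many values of $v$.
This persists under small perturbations of $b$ and of those finitely many vectors.
\end{itemize}
The first follows by separation. For the second, enclose $b$ in a small simplex with vertices in $\mathcal C$.

\begin{proof}
Let $\beta=\lambda/2$, $q_u(\zeta)=(\zeta+u)^{-\lambda}$, and $w(u)=u^{\beta-1}\Gamma(\lambda)/\Gamma(\beta)^2$.
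For $0<\delta\le1$ put
\[
f_0(\zeta)=\zeta^{-\beta}=\int_0^\infty q_u(\zeta)w(u)\,du,\qquad
e_\delta=\int_1^{1+\delta}q_u\,w(u)\,du,\qquad f=f_0-2e_\delta .
\]
Then $f(1-z)$ has the form \eqref{e:H} with a finite signed measure that is not positive. Signed measures on
$[0,1]$ are determined by their moments, so $f\notin\cS_\lambda$. We show that \eqref{e:jet} can be met at
every $z$ when $\delta$ is small. By symmetry we may assume $\im z\ge0$.

1. \textit{Spanning.} For $\omega\in\Omega$ and $g\in A(0,\infty)$, let $L_\omega g$ be the Hermite interpolation
polynomial of $g$ at the zeros of $[(\zeta-\omega)(\zeta-\bar\omega)]^{m+1}$. It lies in the space of real polynomials
of degree at most $2m+1$. By Hermite's contour formula it depends continuously on $(\omega,g)$, for locally uniform convergence of $g$.

The vectors $L_\omega q_u$, $u>0$, span that space. Indeed, suppose a linear functional $\ell$ annihilates them.
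Expanding $u^\lambda q_u(\zeta)=(1+\zeta/u)^{-\lambda}$ in powers of $1/u$ gives $\ell(L_\omega\zeta^n)=0$ for all $n$, so $\ell=0$.

2. \textit{Points near the cut.} Let $z=-x+iy$ with $0<y<x\tan\epsilon$, where $\epsilon\in(0,\pi/2)$ is to be
chosen. Write
\[
D_zg=\bigl(y^kg^{(k)}(z)\bigr)_{k=0}^m,\qquad
v(\sigma)=\bigl((-1)^k(\lambda)_k(\sigma+i)^{-\lambda-k}\bigr)_{k=0}^m,\quad\sigma\in\R .
\]
By step 1 with $\omega=i$, the values of $v$ span $\C^{m+1}$ over $\R$. Let $\mathcal C$ be the convex cone they generate.
If $\sigma\ge-\cot\epsilon$, then $u=x+y\sigma>0$ and $D_zq_u=y^{-\lambda}v(\sigma)$. So, given finitely many
$\sigma_j$, every nonnegative combination of the $v(\sigma_j)$ lies in $D_z\cS_\lambda$ once $\epsilon$ is small.

Suppose $\lambda>1$. Then $\int_\R v(\sigma)\,d\sigma=0$, so $0$ is interior to $\mathcal C$ by (C1).
By (C2), finitely many $v(\sigma_j)$ generate all of $\C^{m+1}$ as a cone. For small $\epsilon$,
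condition \eqref{e:jet} can therefore be met for any $f$.

Suppose $\lambda<1$. We claim that $b=(e^{-i\pi\beta},0,\ldots,0)$ is interior to $\mathcal C$. Let
$\ell(Z)=\re\sum a_kZ_k$ satisfy $\ell\circ v\ge0$ and $\ell(b)\le0$. Multiplying by $|\sigma|^\lambda$ and letting
$\sigma\to\pm\infty$, we get $\re a_0\ge0$ and $\re(a_0e^{-i\pi\lambda})\ge0$. The sum of these two numbers is
$2\cos(\pi\beta)\,\ell(b)\le0$. So both vanish, and $a_0=0$. Now $\ell\circ v$ is nonnegative and integrable with
integral zero. It vanishes identically, so $\ell=0$, and the claim follows from (C1).

By (C2), for small $\epsilon$ the cone $D_z\cS_\lambda$ contains a ball about $b$ that does not depend on $z$ or $\epsilon$.
We have $x^\beta D_zf_0\to b$ as $y/x\to0$. Since $|z+u|\ge\max(y,|u-x|)$, we also have
\[
x^\beta|D_ze_\delta|\le C_1x^\beta\int_1^{1+\delta}|u-x|^{-\lambda}\,du\le C_2\delta^{1-\lambda},
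\]
with constants depending only on $\lambda$ and $m$. (Treat $x\le3$ and $x>3$ separately.) Thus $x^\beta D_zf$ lies in the
ball when $\epsilon$ and $\delta$ are small, and \eqref{e:jet} can be met.

3. \textit{The remaining points.} Fix $\epsilon$ as in step 2. Let $z=r\omega$, where $r>0$ and $\omega$ lies on the
arc $|\omega|=1$, $0\le\arg\omega\le\pi-\epsilon$. Put
\[
f^{[r]}(\zeta)=r^\beta f(r\zeta)=f_0(\zeta)-2r^\beta e_\delta(r\zeta).
\]
On compact subsets of $\Omega$ the last term is $O(\delta r^\beta(1+r)^{-\lambda})=O(\delta)$, uniformly in $r$.
By step 1 and (C1), $L_\omega f_0$ is interior to the cone generated by the vectors $L_\omega q_u$, $u>0$.
By (C2) and the compactness of the arc, if $\delta$ is small then $L_\omega f^{[r]}$ lies in that cone for all
$\omega$ and $r$. Thus $L_\omega f^{[r]}=L_\omega\tilde g$ for some $\tilde g\in\cS_\lambda$. The function
$g(\zeta)=r^{-\beta}\tilde g(\zeta/r)$ belongs to $\cS_\lambda$ and satisfies \eqref{e:jet}.
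\end{proof}

\section{Fuss-Catalan sequences}\label{s:FC}

The Fuss-Catalan numbers are $A_0(p,r)=1$ and
\[
A_n(p,r)=\frac r{n!}\prod_{j=1}^{n-1}(pn+r-j),\qquad n\ge1 .
\]
For $\lambda=1$, the next theorem is due to M{\l}otkowski \cite{Ml} and M{\l}otkowski and Penson \cite{MP}, and
it is Theorem~5 of \cite{LP}. For general $\lambda$ it says that the generating function has exact order $r/p$ when $p\ge1$ and $r>0$.

\begin{thm}\label{t:FC}
Let $\lambda>0$, $p>0$, and let $r\ne0$ be real. The numbers $n!\,A_n(p,r)/(\lambda)_n$ are the moments of a
compactly supported probability measure on $[0,\infty)$ if and only if $p\ge1$ and $0<r\le\lambda p$.
\end{thm}

Besides the classical case \eqref{e:CR} of the results above, the proof uses the following facts from
\cite[section~5]{LP}. One has $\sum A_n(p,r)z^n=B_p(z)^r$, where $B_p=1+zB_p^p$. For $p<1$, $B_p$ extends to a
positive real analytic function on $\R$. For $p\ge1$, it is analytic and positive on $(-\infty,1/\tau_p)$, where
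$\tau_p=p^p/(p-1)^{p-1}$ and $\tau_1=1$. In that case \cite[Theorem~6]{LP} gives
\begin{equation}\label{e:canon}
\log B_p(z)=\int_0^{\tau_p}\frac z{1-tz}\,w_p(t)\,dt,
\end{equation}
with $w_p$ nonnegative and nonincreasing, and $p\,w_p(0^+)=1$.

\begin{proof}
Suppose $p\ge1$ and $0<r\le\lambda p$. Then $rw_p/\lambda$ is nonincreasing with values in $[0,1]$. So there is
a probability measure $\nu$ on $[0,\tau_p]$ with $\nu(t,\tau_p]=rw_p(t)/\lambda$ for almost every $t$.
By \eqref{e:canon} and Fubini's theorem,
\[
B_p(z)^r=\exp\left(-\lambda\int_0^{\tau_p}\log(1-tz)\,d\nu(t)\right).
\]
Now \eqref{e:CR} gives $B_p(z/\tau_p)^r\in\cH_\lambda$, and dilation yields the required measure on $[0,\tau_p]$.

Conversely, let $\mu$ be a measure as in the theorem, and let $\tau$ be the maximum of its support. Then
\[
B_p(z)^r=\int_0^\tau(1-tz)^{-\lambda}\,d\mu(t)
\]
near $0$. The mean of $\mu$ is $r/\lambda$, so $r>0$ and $\tau>0$. The Taylor series has nonnegative coefficients
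and radius of convergence $1/\tau$. By Pringsheim's theorem it is singular at $1/\tau$, which rules out $p<1$.
For $p\ge1$ the identity extends to all $x<0$, where $B_p(x)^p=(1-B_p(x))/|x|\le1/|x|$. Therefore
\[
(1+\tau|x|)^{-\lambda}\le B_p(x)^r\le|x|^{-r/p}.
\]
Letting $x\to-\infty$ gives $r\le\lambda p$.
\end{proof}

\end{document}
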